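\documentclass{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\NC}{\ensuremath{\mathbf{NC}}}
\newcommand{\CC}{\ensuremath{\mathbf{CC}}}
\newcommand{\PP}{\ensuremath{\mathbf{P}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\tail}{tail}

\begin{document}

\title{Rotor walks on plane graphs and the parallel complexity of predicting the rotor-router model}
\author{Claude}
\date{Autonomous unpublished manuscript}

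\begin{abstract}
In a rotor walk, every vertex of a graph sends the walker to its neighbors in a fixed cyclic order. We prove that on a plane graph with clockwise rotors, the state of the walk at a time given in binary can be computed in \NC. The same holds on every fixed orientable surface, and for routing any number of chips to a sink. On $\Z^d$ with $d\ge3$, and on general undirected graphs, prediction is complete for the comparator circuit class \CC.

The planar algorithm comes from an exact formula, which expresses the state of the walk through minimum weight perfect matchings and longest paths.
\end{abstract}

\maketitle

\section{Introduction}

The rotor walk was introduced in 1996 by Priezzhev, Dhar, Dhar and Krishnamurthy under the name \emph{Eulerian walker}, as a model of self-organized criticality \cite{PDDK}. It is also studied as a deterministic version of the random walk, and it is a close relative of chip-firing \cite{HLMPPW}.

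A standard question about such a model is whether it can be predicted much faster than by following it step by step. Formally, one asks whether prediction belongs to \NC, the class of problems solvable in polylogarithmic time by polynomially many processors. To our knowledge, this question has not been answered for rotor walks in any dimension $d\ge2$.

For related models, most of the known answers are hardness results. Moore \cite{Moore} proved that the majority automaton is \PP-complete in dimension at least three, and Montealegre and R\'ios-Wilson \cite{MRW} recently proved the same in the plane. Langton's ant, another walker steered by the sites that it modifies, is \PP-hard in the plane \cite{GMG}. Moore and Nilsson \cite{MN} showed that sandpiles are \PP-complete in dimension at least three, and left the planar case open. Moore and Machta \cite{MM} showed that internal diffusion-limited aggregation is complete for the class \CC\ of comparator circuits. Rotor walks on directed graphs are the subject of the ARRIVAL problem \cite{DGKMW}, which is \CC-hard \cite{Manuell}. On an undirected graph the walk becomes periodic after polynomially many steps \cite{YWB}, so it can be predicted in polynomial time by simulation. Friedrich and Levine \cite{FL} accelerated the simulation of rotor-router growth by guessing the numbers of exits and then correcting the guess.

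We show that a rotor walk on a plane graph with clockwise rotors can be predicted in \NC, for every initial position of the rotors. This covers the square lattice, and the proof extends to the torus and every other fixed orientable surface. We also show that prediction on $\Z^d$ is \CC-complete for every $d\ge3$. Thus the planar result has no analogue in three dimensions unless $\CC\subseteq\NC$, and the problem is not \PP-complete in any dimension unless $\CC=\PP$.

The proof of the planar result has two parts. The numbers of exits made by the walker satisfy a conservation law. We first show that the integer solutions of this law are closed under both minimum and maximum. As a consequence, the state of the walk is the maximum of a few special solutions, each of which is least subject to a condition at a single vertex. This part works on every graph.

We then compute these least solutions. On an embedded graph, the circulation of the walker's net flow around a face is determined by the initial and final rotors. The final rotors of a least solution form a spanning tree. Together with the dual tree, this tree certifies the optimum of a quadratic minimization problem whose data depend only on the input. The optimal values of these problems determine the net flow, and they can be computed by counting perfect matchings.

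The role of planarity in rotor-routing on spanning trees was established by Chan, Church and Grochow \cite{CCG} and by Baker and Wang \cite{BW}. Our second part is closest to \cite{BW}, to the geometric description of break divisors in \cite{ABKS,Yuen}, and to the description of Voronoi cells by orientations in \cite{BHN}. We give direct proofs of everything that we need from this circle of ideas.

\section{Preliminaries}

\subsection{Basic notations}

Apart from the lattices $\Z^d$, our graphs are finite, connected and undirected, and have at least one edge. Multiple edges are allowed and loops are not. A graph $G$ has vertex set $V$, with $n$ vertices and $m$ edges. Each edge gives two oppositely directed \emph{darts}, and $\bar a$ is the reverse of the dart $a$. We write $\one_v$ for the indicator function of an element $v$. Inequalities, minima and maxima of functions are taken pointwise.

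A \emph{flow} is a real function $\varphi$ on the darts with $\varphi(\bar a)=-\varphi(a)$. We put
$$
\partial\varphi(v)=\sum_{\head(a)=v}\varphi(a),\qquad
\langle\varphi,\psi\rangle=\frac12\sum_a\varphi(a)\psi(a),\qquad
\|\varphi\|^2=\langle\varphi,\varphi\rangle.
$$

\subsection{Rotor walks}

A \emph{rotor system} assigns to each vertex $v$ a sequence $(e_v(k))_{k\in\Z}$ of period $\deg(v)$, in which every dart leaving $v$ occurs once per period. The dart $e_v(0)$ is the \emph{initial rotor} at $v$.

The \emph{rotor walk} $X_0,X_1,\dots$ starts from a vertex $X_0=o$. When it leaves $v$ for the $k$th time, it uses the dart $e_v(k)$. Its \emph{odometer} at time $t$ is
$$
u_t(v)=|\{s:0\le s<t,\ X_s=v\}|.
$$
The rotor at $v$ at time $t$ is $e_v(u_t(v))$, so $X_t$ and $u_t$ describe the entire state.

If a vertex is visited infinitely often, then so are its neighbors. Hence every vertex of a finite graph is visited infinitely often. For $j\ge0$, let $\tau(w,j)$ be the time of the $(j+1)$st visit to $w$. This is the unique $t$ with $X_t=w$ and $u_t(w)=j$.

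One can also use many walkers, called \emph{chips}. Choose a \emph{sink} $s$ and put $c(v)\ge0$ chips on each vertex $v\ne s$. As long as some chip is not at the sink, move such a chip by one step, with the $k$th exit from $v$ again using $e_v(k)$. This process terminates, and its final odometer does not depend on the order of the moves \cite{HLMPPW}.

\subsection{Rotor systems and surfaces}

The cyclic orders of a rotor system determine an embedding of $G$ into a closed oriented surface, in which every face is a disc and every rotor turns clockwise. The \emph{genus} of the rotor system is the genus of this surface. Genus zero thus means a plane graph with clockwise rotors.

Let $R(a)$ be the face on the right of the dart $a$. The face on its left is $R(\bar a)$. Two consecutive darts at a vertex enclose a corner of a face, and therefore
\begin{equation}\label{eq:corner}
R(e_v(k-1))=R\bigl(\overline{e_v(k)}\bigr).
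\end{equation}
Let $\len(f)$ be the number of darts $a$ with $R(a)=f$. For a flow $\varphi$ and a function $p$ on the faces, define
$$
\curl\varphi(f)=\sum_{R(a)=f}\varphi(a),\qquad
\delta p(a)=p(R(a))-p(R(\bar a)).
$$
Then $\delta p$ is a flow, $\partial\delta p=0$ by \eqref{eq:corner}, and
\begin{equation}\label{eq:adjoint}
\langle\varphi,\delta p\rangle=\sum_f p(f)\curl\varphi(f).
\end{equation}
In genus zero, every integer flow $\varphi$ with $\partial\varphi=0$ equals $\delta p$ for some integer function $p$.

We also use the tree-cotree decomposition (see \cite{Eppstein}). If $T$ is a spanning tree and the genus is $\gamma$, then the edges outside $T$ consist of a spanning tree of the dual graph and $2\gamma$ further edges.

\subsection{Parallel computation}

We use \NC\ for function problems as well as decision problems. Integer arithmetic, finding spanning trees and solving rational linear systems are in \NC\ (see \cite{KR}).

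Consider a feasible system of constraints $z_j\ge z_i+c_{ij}$ with integers $c_{ij}$ and with $z_0=0$. View each constraint as an arc from $i$ to $j$ of weight $c_{ij}$, and assume that every index is reachable from $0$. There is no cycle of positive weight, and the least solution assigns to $z_j$ the largest weight of a path from $0$ to $j$. It is integral, and repeated max-plus squaring of the weight matrix computes it in \NC.

The only other algorithmic tool that we need is the following.

\begin{thm}[\cite{Kasteleyn,Vazirani} for the plane, \cite{GL,MV} in general]\label{thm:count}
Fix $\gamma\ge0$. The number of perfect matchings of a graph, given with an embedding into an orientable surface of genus at most $\gamma$, can be computed in \NC.
\end{thm}

\begin{coroll}\label{cor:match}
For such a graph with nonnegative integer edge weights given in unary, one can decide in \NC\ whether a perfect matching exists, and compute the minimum weight of one.
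\end{coroll}
\begin{proof}
Let $\ell$ be one more than the number of edges. Replace each edge of weight $w$ by a path of $2\ell w+1$ edges, and double the edges in positions $1,3,\dots,2\ell w-1$. (Subdividing an edge twice preserves the number of perfect matchings, so parallel edges can be avoided.) The new graph has $\sum_M2^{\ell w(M)}$ perfect matchings, where $M$ runs over the original perfect matchings and $w(M)$ is the weight of $M$. This sum has fewer than $2^\ell$ terms. The minimum weight is therefore the position of its lowest nonzero digit in base $2^\ell$.
\end{proof}

A \emph{comparator circuit} applies a sequence of gates to registers that hold bits. Each gate replaces the contents $(y,z)$ of two registers by $(y\vee z,y\wedge z)$. The class \CC\ consists of the problems that are logspace reducible to finding the final value of a given register \cite{MS}. It is contained in \PP, and it is conjectured to be incomparable with \NC\ \cite{CFL}.

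\subsection{Results on prediction}

Our main result is the following.

\begin{thm}\label{thm:main}
Fix $\gamma\ge0$. Given a graph with a rotor system of genus at most $\gamma$, a starting vertex and a time $t$ in binary, one can compute $X_t$ and $u_t$ in \NC. Given a vertex $w$ and a number $j$ in binary, one can also compute $\tau(w,j)$ in \NC.
\end{thm}

Taking minima and maxima of the numbers $\tau(w,0)$ gives a first consequence.

\begin{coroll}
For rotor systems of bounded genus, the cover time, and the time and place of the first visit to a given set of vertices, can be computed in \NC.
\end{coroll}

The same method handles exponentially many chips.

\begin{thm}\label{thm:chips}
Fix $\gamma\ge0$. Given a graph with a rotor system of genus at most $\gamma$, a sink and chip numbers in binary, the odometer of routing all the chips to the sink can be computed in \NC.
\end{thm}

These theorems are proved in Sections \ref{sec:least}--\ref{sec:genus}. To compare different dimensions, we use a decision problem. An instance of \textsc{Rotor Prediction} consists of a graph with a rotor system, vertices $o,w$, and positive integers $t,j$ in unary. The question is whether $u_t(w)\ge j$. In the version on $\Z^d$, a cyclic order of the $2d$ directions is fixed, the walk starts at the origin, and the input lists the initial rotors in the box $[-t,t]^d$. The first $t$ steps use only rotors in the interior of this box, so this is a special case of the problem on finite graphs.

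\begin{coroll}
\textsc{Rotor Prediction} on $\Z^2$ with the clockwise order is in \NC.
\end{coroll}

In Section \ref{sec:cc} we treat the higher dimensions.

\begin{thm}\label{thm:cc}
\textsc{Rotor Prediction} is \CC-complete. It remains \CC-complete on $\Z^d$, for every $d\ge3$ and every cyclic order of the directions.
\end{thm}

\begin{remark}
The cyclic order north, south, east, west on $\Z^2$ gives rotor systems of unbounded genus. For this order we only obtain membership in \CC. Our results also say nothing about rotor-router aggregation or planar sandpiles, where chips may come to rest at any vertex.
\end{remark}

\section{Least solutions of the conservation law}\label{sec:least}

Here we reduce Theorems \ref{thm:main} and \ref{thm:chips} to the computation of certain extremal vectors. The genus plays no role in the reduction. Describing an odometer by a conservation law and the acyclicity of the final rotors is a known technique, see \cite{FL,DGKMW}. It is important for us to allow negative entries as well.

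For $u\in\Z^V$, define a function on the darts by
$$
F_u(e_v(i))=\left\lfloor\frac{u(v)-i}{\deg(v)}\right\rfloor+1
\qquad(1\le i\le\deg(v)).
$$
Thus $F_0=0$, and raising $u(v)$ from $k-1$ to $k$ adds one to $F_u(e_v(k))$ and changes nothing else. If $u$ is an odometer, then $F_u(a)$ counts the uses of $a$. The \emph{net flow} of $u$ is $\varphi_u(a)=F_u(a)-F_u(\bar a)$. It satisfies
\begin{equation}\label{eq:balance}
\partial\varphi_u(v)=\sum_{\head(a)=v}F_u(a)-u(v).
\end{equation}

\begin{definition}
For $x\in\Z^V$ with $\sum_vx(v)=0$, let
$$
S(x)=\{u\in\Z^V:\partial\varphi_u=x\}.
$$
\end{definition}

For example, $u_t\in S(\one_{X_t}-\one_o)$. From now on, $x$ always denotes an integer vector with sum zero.

Let $Lq(v)=\sum_{\head(a)=v}\bigl(q(\tail(a))-q(v)\bigr)$ be the Laplacian, and let $\deg\cdot q$ denote the pointwise product. For $q\in\Z^V$, adding $\deg\cdot q$ to $u$ adds $q(\tail(a))$ to $F_u(a)$. Hence
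\begin{equation}\label{eq:shift}
S(x)=S(x-Lq)+\deg\cdot q.
\end{equation}

\begin{lemma}\label{lem:lattice}
Let $u,u'\in S(x)$.
\begin{enumerate}
\item[(i)] Both $\min(u,u')$ and $\max(u,u')$ belong to $S(x)$.
\item[(ii)] Let $A=\{v:u(v)>u'(v)\}$. If $v\in A$, then the head of $e_v(u(v))$ is also in $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $z=\min(u,u')$. At any vertex $v$, the vector $z$ agrees with one of $u,u'$, say with $u$. Since $F_z\le F_u$, equation \eqref{eq:balance} gives $\partial\varphi_z(v)\le x(v)$. Both sides sum to zero over $V$, so equality holds everywhere. For the maximum, reverse the inequalities.

For (ii), note that $F_u-F_z$ is nonnegative. At each vertex $v$, its sum over the entering darts and its sum over the leaving darts both equal $u(v)-z(v)$. If $v\in A$, this function is positive on $e_v(u(v))$. So $u-z$ is positive at the head of that dart.
\end{proof}

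\begin{lemma}\label{lem:bound}
Let $u\in S(x)$ and $q(v)=\lfloor u(v)/\deg(v)\rfloor$. For every dart $a$ from $v$ to $w$,
$$
|\varphi_u(a)|\le\|x\|_1+1\qquad\text{and}\qquad|q(v)-q(w)|\le\|x\|_1+1.
$$
\end{lemma}
\begin{proof}
On the darts leaving $v$, the function $F_u$ takes values in $\{q(v),q(v)+1\}$. This settles the case $q(v)=q(w)$. Otherwise we may assume $q(v)>q(w)$. Let $W=\{y:q(y)\ge q(v)\}$. The flow $\varphi_u$ is nonnegative on every dart leaving $W$, and its sum over these darts is $-\sum_{y\in W}x(y)$. Hence $0\le\varphi_u(a)\le\|x\|_1$. Finally, $q(v)-q(w)\le\varphi_u(a)+1$.
\end{proof}

\begin{lemma}\label{lem:least}
For every $r\in V$ and $k\in\Z$, the set $\{u\in S(x):u(r)\ge k\}$ has a least element $U=U(x;r,k)$. It satisfies $U(r)=k$, and the darts $e_v(U(v))$ with $v\ne r$ form a spanning tree directed toward $r$.
\end{lemma}
\begin{proof}
Given $u\in S(x')$, put the rotor of each vertex $y$ in position $e_y(u(y))$, and run a walk from $v$ until it reaches $w$. Adding its odometer to $u$ gives an element of $S(x'+\one_w-\one_v)$. Starting from $0\in S(0)$, we conclude that $S(x)$ is nonempty. By \eqref{eq:shift} with a constant $q$, it has an element with $u(r)\le k$. A walk from $r$ until its first return raises $u(r)$ by exactly one and preserves membership in $S(x)$. So some $u\in S(x)$ has $u(r)=k$.

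The set of such $u$ is finite by Lemma \ref{lem:bound}, and closed under minimum by Lemma \ref{lem:lattice}. Let $U$ be its least element. If $u\in S(x)$ and $u(r)\ge k$, then $\min(u,U)$ belongs to this set, so $u\ge U$.

Suppose that the darts $e_v(U(v))$ with $v\ne r$ contain a directed cycle, possibly of length two. Lowering $U$ by one at the vertices of the cycle lowers $F_U$ by one on its darts. This preserves $\partial\varphi_U$ and $U(r)$, contrary to minimality. Thus following these darts from any vertex leads to $r$.
\end{proof}

Both kinds of odometers can be expressed by these least solutions.

\begin{prop}\label{prop:max}
\begin{enumerate}
\item[(i)] If $t=\tau(w,j)$ and $x=\one_w-\one_o$, then
$$
u_t=\max\Bigl(U(x;w,j),\ \max_{r\in V}U(x;r,0)\Bigr).
$$
\item[(ii)] The odometer of routing the chips $c$ to the sink $s$ is $\max_{r\in V}U(x;r,0)$, where $x=\sum_{v\ne s}c(v)(\one_s-\one_v)$.
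\end{enumerate}
\end{prop}
\begin{proof}
In either case, let $u$ be the odometer and $u'$ the stated maximum. We have $u\in S(x)$ and $u\ge0$, and in (i) also $u(w)=j$. Hence $u\ge u'$ by Lemma \ref{lem:least}. On the other hand, $u'\in S(x)$ by Lemma \ref{lem:lattice}. Since $U(x;r,k)(r)=k$, we also have $u'\ge0$, and in (i) $u'(w)\ge j$.

Suppose that $A=\{v:u(v)>u'(v)\}$ is nonempty. Every vertex of $A$ has been left at least once. Moreover, $A$ does not contain $w$ in (i), or $s$ in (ii), so no walker or chip finishes in $A$. Consider the last move made from a vertex of $A$. It uses the dart $e_v(u(v))$ for some $v\in A$, so by Lemma \ref{lem:lattice} it ends in $A$. The walker or chip then has to move again, a contradiction.
\end{proof}

The next two sections are devoted to the following statement.

\begin{prop}\label{prop:U}
For rotor systems of genus at most a fixed $\gamma$, the vector $U(x;r,k)$ can be computed in \NC, with $x$ and $k$ given in binary.
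\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:chips}]
Theorem \ref{thm:chips} follows from Propositions \ref{prop:max}(ii) and \ref{prop:U}. In the same way we can compute $u_{\tau(w,j)}$, and the sum of its entries is $\tau(w,j)$.

Now let $t$ be given. Exactly one pair $(w,j)$ has $\tau(w,j)=t$, namely $w=X_t$ and $j=u_t(w)$. By Lemma \ref{lem:bound} with $\|x\|_1\le2$, any two of the numbers $u_t(v)/\deg(v)$ differ by at most $3n$. Their average with weights $\deg(v)$ is $t/(2m)$. Therefore
$$
\left|j-\frac{t\deg(w)}{2m}\right|\le3n\deg(w).
$$
Only $O(nm)$ pairs $(w,j)$ with $j\ge0$ satisfy this inequality. We process them in parallel and select the one with $\tau(w,j)=t$.
\end{proof}

\section{Least solutions are computable in \NC\ on plane graphs}\label{sec:plane}

We now prove Proposition \ref{prop:U} for $\gamma=0$. Planarity is needed only in Lemma \ref{lem:key}, and the other steps will be used again in Section \ref{sec:genus}.

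First we make the input small. Solve $Lz=x$ over the rationals with $z(r)=k/\deg(r)$, and put $q=\lfloor z\rfloor$. By \eqref{eq:shift},
$$
U(x;r,k)=U\bigl(x-Lq;\,r,\,k-\deg(r)q(r)\bigr)+\deg\cdot q.
$$
The vector $x-Lq=L(z-q)$ has absolute value at most $\deg(v)$ at each $v$. So we may assume that $\|x\|_1\le2m$ and $0\le k<\deg(r)$. Write $U=U(x;r,k)$ and $K=2m+1$. Then $|\varphi_U|\le K$ by Lemma \ref{lem:bound}.

It is enough to find the net flow of $U$.

\begin{lemma}\label{lem:recover}
Given $\varphi_U$, one can compute $U$ in \NC.
\end{lemma}
\begin{proof}
Consider the following constraints on a function $y$ on the darts:
\begin{align*}
&y(e_v(1))\ge y(e_v(2))\ge\dots\ge y(e_v(\deg(v)))\ge y(e_v(1))-1&&\text{for all }v,\\
&y(a)-y(\bar a)=\varphi_U(a)&&\text{for all }a,\\
&y(a)=F_{k\one_r}(a)&&\text{if }\tail(a)=r.
\end{align*}
An integer function $y$ satisfies the first line if and only if $y=F_u$, where $u(v)=\sum_{\tail(a)=v}y(a)$. The second line then implies $u\in S(x)$, and the third says that $u(r)=k$. So every integer solution is at least $F_U$, which is itself a solution.

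After adding a variable fixed to zero, all the constraints have the form $z_j\ge z_i+c_{ij}$. Every variable is reachable from the new one, because $G$ is connected. Hence the least solution $F_U$ is obtained by a longest path computation.
\end{proof}

For $u\in\Z^V$, define a function on the faces by
$$
N_u=\sum_{v\in V}\one_{R(e_v(u(v)))}.
$$
It counts the rotors that have a given face on their right. In particular, $N_0$ is determined by the initial rotors.

\begin{lemma}\label{lem:curl}
For every $u\in\Z^V$, we have $\curl\varphi_u=N_u-N_0$.
\end{lemma}
\begin{proof}
Both sides vanish at $u=0$. Raise $u(v)$ from $i-1$ to $i$, and let $a=e_v(i)$. The left side changes by $\one_{R(a)}-\one_{R(\bar a)}$. The right side changes by $\one_{R(a)}-\one_{R(e_v(i-1))}$. These changes agree by \eqref{eq:corner}.
\end{proof}

\begin{definition}
A flow is \emph{admissible} if all its values lie in $\Z+\frac12$ and have absolute value at most $K+\frac12$. For an integer flow $\theta$ and a function $b$ on the faces, let
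$$
E_\theta(b)=\min\{\|\psi-\theta\|^2:\psi\text{ is admissible and }\curl\psi=b\},
$$
where the minimum of the empty set is $\infty$.
\end{definition}

Let $f_0=R(e_r(k))$. For each face $f$, define a function on the faces by
\begin{equation}\label{eq:b}
b_f=\tfrac12\len-N_0-1+\one_{f_0}+\one_f.
\end{equation}
These functions can be read off from the input. The main step of the proof is the following formula.

\begin{lemma}\label{lem:key}
Suppose that the genus is zero, and let $\theta$ be any integer flow with $\partial\theta=x$. Then every $E_\theta(b_f)$ is finite, and for every dart $a$,
\begin{equation}\label{eq:formula}
\varphi_U(a)=\theta(a)+\frac{E_\theta(b_{R(a)})-E_\theta(b_{R(\bar a)})}{2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $T$ be the directed spanning tree of Lemma \ref{lem:least}. The other edges form a spanning tree $C$ of the dual graph.

Fix a face $f$ and root $C$ at $f$. We choose a set $O$ containing one dart of each edge. From an edge of $T$, take the dart directed toward $r$. An edge of $C$ separates a parent face from a child face; take the dart that has the child on its right.

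The darts chosen from $T$ are the rotors of $U$ at the vertices other than $r$. Every face other than $f$ is a child exactly once. Therefore
\begin{equation}\label{eq:count}
\sum_{a\in O}\one_{R(a)}=(N_U-\one_{f_0})+(1-\one_f).
\end{equation}
Let $\eta$ be the flow that equals $\frac12$ on $O$. Its curl is the left side of \eqref{eq:count} minus $\frac12\len$. The flow $\psi_f=\varphi_U-\eta$ is admissible, and by Lemma \ref{lem:curl},
$$
\curl\psi_f=(N_U-N_0)-(N_U-\one_{f_0}+1-\one_f)+\tfrac12\len=b_f.
$$
Note that the unknown function $N_U$ has cancelled.

Since $\partial(\varphi_U-\theta)=0$, we can write $\varphi_U=\theta+\delta p$. For every admissible $\psi$ with $\curl\psi=b_f$, equation \eqref{eq:adjoint} gives
$$
\|\psi-\theta\|^2=\|\psi-\varphi_U\|^2+2\sum_gp(g)b_f(g)-2\langle\varphi_U,\delta p\rangle+\|\delta p\|^2.
$$
Only the first term on the right depends on $\psi$. It is at least $m/4$, because $\psi-\varphi_U$ takes values in $\Z+\frac12$. For $\psi=\psi_f$ it equals $m/4$. By \eqref{eq:b}, the second term is $2p(f)$ plus a quantity independent of $f$. Hence $E_\theta(b_f)-2p(f)$ does not depend on $f$. Substituting this into $\varphi_U=\theta+\delta p$ proves \eqref{eq:formula}.
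\end{proof}

It remains to compute the numbers $E_\theta(b)$. We reduce this to a matching problem on the same surface. Reductions of this kind for planar flow problems are due to Sankowski \cite{Sankowski}. The gadget below is the trapezoid whose lozenge tilings encode Gelfand--Tsetlin patterns (see \cite{CLP}).

\begin{lemma}\label{lem:energy}
For rotor systems of bounded genus, $E_\theta(b)$ can be computed in \NC\ from integer functions $\theta$ and $2b$ given in unary.
\end{lemma}
\begin{proof}
For $1\le c\le D$, define a plane graph $H(D,c)$ with rows $j=1,\dots,c$. Row $j$ is a path
$$
B_{j,1},W_{j,1},B_{j,2},W_{j,2},\dots,B_{j,D-c+j}
$$
of alternately black and white vertices. For $j\ge2$, we also join each $W_{j,i}$ to $B_{j-1,i}$. The $D$ black vertices of the last row are called \emph{terminals}. They lie on the outer face.

\begin{claim}
After deleting a set of terminals, $H(D,c)$ has a perfect matching if and only if this set has exactly $c$ elements.
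\end{claim}
\begin{proof}
There are $c$ more black vertices than white ones, so the condition is necessary.

For sufficiency, we process the rows from the last to the first. Suppose that exactly $j$ black vertices of row $j$ are deleted or already matched, in positions $i_1<\dots<i_j$. Match each remaining $B_{j,i}$ to $W_{j,i}$ if $i<i_j$, and to $W_{j,i-1}$ if $i>i_j$. The unmatched white vertices are in positions $i_1,\dots,i_{j-1}$. Match them to their neighbors in row $j-1$. Now that row has exactly $j-1$ matched black vertices, and we can continue. In row $1$ no white vertex is left over.
\end{proof}

For a face $f$, put $D_f=(2K+1)\len(f)$ and $c_f=b(f)+D_f/2$. An admissible flow $\psi$ has curl $b$ if and only if
\begin{equation}\label{eq:cf}
\sum_{R(a)=f}\bigl(\psi(a)+K+\tfrac12\bigr)=c_f\qquad\text{for every face }f.
\end{equation}
So $E_\theta(b)=\infty$ unless each $c_f$ is an integer between $0$ and $D_f$, which we now assume.

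Choose one dart $a$ of every edge, and place $2K+1$ nodes $(a,i)$, $-K\le i\le K$, along the edge. Draw a copy of $H(D_f,c_f)$ inside each face $f$. Going around the boundary of $f$, we pass a node $D_f$ times. Join these occurrences to the terminals, in order, by edges called \emph{links}. Every node has one link on the right of $a$ and one on the left, even if both sides belong to the same face. If $c_f=0$, omit the copy in $f$ and its links. After erasing $G$, we have a graph of polynomial size on the same surface.

Let $M=2(K+\max_a|\theta(a)|)$. Give the left link of $(a,i)$ weight $M$, and its right link weight $M+2(i-\theta(a))$. All other edges have weight zero.

For a perfect matching, let $I_a$ be the set of those $i$ for which $(a,i)$ uses its right link. Put $\psi(a)=|I_a|-K-\frac12$ and $\psi(\bar a)=-\psi(a)$. The left side of \eqref{eq:cf} is then the number of links used in $f$. By the claim, a choice of the sets $I_a$ comes from a perfect matching exactly when $\curl\psi=b$.

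For a fixed $\psi$, the weight is smallest when each $I_a$ is the initial segment $\{-K,\dots,\psi(a)-\frac12\}$. In that case,
$$
\sum_{i\in I_a}2(i-\theta(a))=(\psi(a)-\theta(a))^2-\bigl(K+\tfrac12+\theta(a)\bigr)^2.
$$
Thus the minimum weight of a perfect matching is
$$
E_\theta(b)+(2K+1)mM-\sum_a\bigl(K+\tfrac12+\theta(a)\bigr)^2,
$$
where the sum runs over the chosen darts. Corollary \ref{cor:match} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:U} for $\gamma=0$]
Take any spanning tree, and compute the flow $\theta$ supported on it with $\partial\theta=x$. This flow is integral, and $|\theta|\le\|x\|_1\le2m$. Compute $E_\theta(b_f)$ for all faces $f$ in parallel by Lemma \ref{lem:energy}. Formula \eqref{eq:formula} gives $\varphi_U$, and Lemma \ref{lem:recover} gives $U$.
\end{proof}

\section{Surfaces of bounded genus}\label{sec:genus}

The proof of Lemma \ref{lem:key} used planarity twice: the edges outside $T$ formed a dual tree, and $\varphi_U-\theta$ had the form $\delta p$. On a fixed surface, both points can be repaired by trying polynomially many possibilities.

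\begin{proof}[Proof of Proposition \ref{prop:U}]
We may assume that the genus is exactly $\gamma$. We keep the notation and the bounds of Section \ref{sec:plane}.

The edges outside $T$ consist of a dual spanning tree $C$ and $2\gamma$ further edges. Fix one dart of each further edge, and let $g_1,\dots,g_{2\gamma}$ be the faces on their right. Add these darts to the set $O$ in the proof of Lemma \ref{lem:key}. This adds $\sum_i\one_{g_i}$ to the right side of \eqref{eq:count}, independently of $f$. The same proof therefore gives \eqref{eq:formula} with $b_f-\sum_i\one_{g_i}$ in place of $b_f$, provided that $\varphi_U-\theta=\delta p$ for some $p$. There are at most $(2m)^{2\gamma}$ possibilities for $(g_1,\dots,g_{2\gamma})$.

To find a suitable $\theta$, compute any spanning tree $T_0$ and a dual spanning tree $C_0$ disjoint from it. Let $Y$ be the set of the remaining $2\gamma$ edges. A flow $\theta$ that vanishes on $C_0$ and has $\partial\theta=x$ is determined by its values on $Y$, and can be computed from them in \NC. Since $C_0$ is a dual tree, there is an integer function $p$ with $\delta p=\varphi_U$ on $C_0$. Any two values of $p$ differ by at most $mK$. The integer flow $\theta=\varphi_U-\delta p$ vanishes on $C_0$, has $\partial\theta=x$, and satisfies $|\theta|\le(m+1)K$. So it belongs to an explicit list of $(2(m+1)K+1)^{2\gamma}$ flows with polynomially bounded values.

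Run the algorithm of Section \ref{sec:plane} in parallel for every $\theta$ in this list and every $(g_1,\dots,g_{2\gamma})$. Discard the runs in which a step fails, and those whose output $u$ does not satisfy $u\in S(x)$ and $u(r)=k$. Every remaining output is at least $U$, and one of them equals $U$. Their minimum is therefore $U$.
\end{proof}

\section{Prediction is \CC-complete in dimension at least three}\label{sec:cc}

Finally, we prove Theorem \ref{thm:cc}. A vertex that is entered at most twice acts as a comparator gate. This observation underlies the hardness results of Moore and Machta \cite{MM} and of Manuell \cite{Manuell}. To use it on an undirected lattice, we arrange that every connecting wire is traversed at most once.

\begin{lemma}\label{lem:incc}
\textsc{Rotor Prediction} is in \CC.
\end{lemma}
\begin{proof}
We may assume $j\le t$. Every visit to $v$ other than the start of the walk is caused by an exit from a neighbor. Hence
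$$
u_{s+1}(v)=\one_o(v)+|\{(v',k):1\le k\le u_s(v'),\ \head(e_{v'}(k))=v\}|.
$$
Take registers $(s,v,k)$ for $0\le s\le t$, $v\in V$ and $1\le k\le t$, all initially zero. For $s=0,\dots,t-1$ and each $v$, form a list of registers. It starts with $(s+1,v,1),\dots,(s+1,v,t)$, and continues with all $(s,v',k)$ such that $e_{v'}(k)$ enters $v$. If $v=o$, append a new register holding $1$. For fixed $s$, these lists are disjoint. Sort each of them into decreasing order by a bubble sort network of comparators.

By induction, after round $s$ the register $(s+1,v,k)$ holds $1$ if and only if $u_{s+1}(v)\ge k$. The answer is the final value of $(t,w,j)$. The circuit can be written down in logarithmic space.
\end{proof}

\begin{lemma}\label{lem:hard}
For $d\ge3$ and any cyclic order of the directions, \textsc{Rotor Prediction} on $\Z^d$ is \CC-hard.
\end{lemma}
\begin{proof}
Take a comparator circuit with at least two registers, in which $c\ge1$ inputs equal $1$. We call these the true inputs. Draw the circuit as an acyclic network, so that each gate has two entering and two leaving wires. Subdivide the designated output wire by a node $w$. After the circuit, append a network that sorts all the registers into decreasing order.

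Send a token through the network from each true input, one after the other. A gate sends the first token that it receives along its $\vee$-wire, and the second along its $\wedge$-wire. Induction along the gates shows that after $i$ tokens, the number of traversals of each wire equals its Boolean value when only the first $i$ true inputs are set to $1$. This has three consequences. No wire is used twice. The $i$th token leaves through output $i$ of the sorting network. Some token passes through $w$ if and only if the designated output of the original circuit is $1$.

For $1\le i<c$, join output $i$ to the $(i+1)$st true input. The $c$ journeys become a single walk. Put a node $o$ at the first true input and a node $z$ at output $c$. Delete the unused wires that start at false inputs or end at outputs beyond $c$. We obtain a digraph whose nodes are the gates and $o,w,z$.

We embed this digraph into the lattice. Choose directions $\alpha,\beta$ such that $\beta$ follows $\alpha$ in the cyclic order, and work in a coordinate sublattice $\Z^3$ containing both. At each gate, assign $\alpha$ to the $\vee$-wire, $\beta$ to the $\wedge$-wire, and two other directions to the entering wires. At $o,w,z$, assign $(0,1,0)$ to the entering wire and $(1,0,0)$ to the leaving wire, where these exist.

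Place the nodes at the points $(10i,0,0)$, with $o$ at the origin. For each direction used at a node, draw the corresponding one of the following six paths. Coordinates are relative to the node, and consecutive points are joined by straight segments:
\begin{align*}
&(0,0,0),\ (0,3,0);\\
&(0,0,0),\ (1,0,0),\ (1,3,0);\\
&(0,0,0),\ (-1,0,0),\ (-1,3,0);\\
&(0,0,0),\ (0,-1,0),\ (2,-1,0),\ (2,3,0);\\
&(0,0,0),\ (0,0,1),\ (3,0,1),\ (3,0,0),\ (3,3,0);\\
&(0,0,0),\ (0,0,-1),\ (-2,0,-1),\ (-2,0,0),\ (-2,3,0).
\end{align*}
These paths meet only at the nodes, and their endpoints have distinct first coordinates. Number the arcs by $\ell=1,2,\dots$. If the two paths belonging to arc $\ell$ end at $(a,3,0)$ and $(b,3,0)$, connect them through
$$
(a,3+\ell,0),\quad(a,3+\ell,1),\quad(b,3+\ell,1),\quad(b,3+\ell,0).
$$
The arcs are now internally disjoint lattice paths. Add a ray from $z$ in the direction $(0,-1,0)$. It meets nothing else in the drawing.

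Set the initial rotor at each gate so that its first exit is $\alpha$, and hence its second is $\beta$. At every other site of the drawing, make the first exit follow the path or the ray. Set the remaining rotors arbitrarily. Since no wire is used twice, the rotor walk follows the walk described above, and then moves away along the ray.

Choose $t$ larger than twice the number of sites of the drawing outside the ray, and larger than the absolute values of their coordinates. Then $u_t(w)\ge1$ if and only if the circuit outputs $1$. The number $t$ is polynomially bounded, and the rotors in $[-t,t]^d$ can be listed in logarithmic space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cc}]
The problem on $\Z^d$ is a special case of the general one, so Lemmas \ref{lem:incc} and \ref{lem:hard} give both statements.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABKS} Y.~An, M.~Baker, G.~Kuperberg and F.~Shokrieh. Canonical representatives for divisor classes on tropical curves and the matrix-tree theorem. \emph{Forum Math. Sigma} 2, 2014.

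\bibitem{BHN} R.~Bacher, P.~de~la Harpe and T.~Nagnibeda. The lattice of integral flows and the lattice of integral cuts on a finite graph. \emph{Bull. Soc. Math. France} 125, 1997.

\bibitem{BW} M.~Baker and Y.~Wang. The Bernardi process and torsor structures on spanning trees. \emph{Int. Math. Res. Not.}, 2018.

\bibitem{CCG} M.~Chan, T.~Church and J.~A. Grochow. Rotor-routing and spanning trees on planar graphs. \emph{Int. Math. Res. Not.}, 2015.

\bibitem{CLP} H.~Cohn, M.~Larsen and J.~Propp. The shape of a typical boxed plane partition. \emph{New York J. Math.} 4, 1998.

\bibitem{CFL} S.~A. Cook, Y.~Filmus and D.~T.~M. L\^e. The complexity of the comparator circuit value problem. \emph{ACM Trans. Comput. Theory} 6, 2014.

\bibitem{DGKMW} J.~Dohrau, B.~G\"artner, M.~Kohler, J.~Matou\v{s}ek and E.~Welzl. ARRIVAL: a zero-player graph game in NP $\cap$ coNP. In \emph{A Journey Through Discrete Mathematics}, Springer, 2017.

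\bibitem{Eppstein} D.~Eppstein. Dynamic generators of topologically embedded graphs. In \emph{Proc. SODA}, 2003.

\bibitem{FL} T.~Friedrich and L.~Levine. Fast simulation of large-scale growth models. \emph{Random Structures Algorithms} 42, 2013.

\bibitem{GMG} A.~Gajardo, A.~Moreira and E.~Goles. Complexity of Langton's ant. \emph{Discrete Appl. Math.} 117, 2002.

\bibitem{GL} A.~Galluccio and M.~Loebl. On the theory of Pfaffian orientations. I. Perfect matchings and permanents. \emph{Electron. J. Combin.} 6, 1999.

\bibitem{HLMPPW} A.~E. Holroyd, L.~Levine, K.~M\'esz\'aros, Y.~Peres, J.~Propp and D.~B. Wilson. Chip-firing and rotor-routing on directed graphs. In \emph{In and Out of Equilibrium 2}, Birkh\"auser, 2008.

\bibitem{KR} R.~M. Karp and V.~Ramachandran. Parallel algorithms for shared-memory machines. In \emph{Handbook of Theoretical Computer Science, Vol.~A}, Elsevier, 1990.

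\bibitem{Kasteleyn} P.~W. Kasteleyn. Graph theory and crystal physics. In \emph{Graph Theory and Theoretical Physics}, Academic Press, 1967.

\bibitem{MV} M.~Mahajan and K.~R. Varadarajan. A new NC-algorithm for finding a perfect matching in bipartite planar and small genus graphs. In \emph{Proc. STOC}, 2000.

\bibitem{Manuell} G.~Manuell. A simple lower bound for ARRIVAL. Preprint, 2021.

\bibitem{MS} E.~W. Mayr and A.~Subramanian. The complexity of circuit value and network stability. \emph{J. Comput. System Sci.} 44, 1992.

\bibitem{MRW} P.~Montealegre and M.~R\'ios-Wilson. The two-dimensional majority rule is P-complete. arXiv:2610.04311, 2026.

\bibitem{Moore} C.~Moore. Majority-vote cellular automata, Ising dynamics, and P-completeness. \emph{J. Stat. Phys.} 88, 1997.

\bibitem{MM} C.~Moore and J.~Machta. Internal diffusion-limited aggregation: parallel algorithms and complexity. \emph{J. Stat. Phys.} 99, 2000.

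\bibitem{MN} C.~Moore and M.~Nilsson. The computational complexity of sandpiles. \emph{J. Stat. Phys.} 96, 1999.

\bibitem{PDDK} V.~B. Priezzhev, D.~Dhar, A.~Dhar and S.~Krishnamurthy. Eulerian walkers as a model of self-organized criticality. \emph{Phys. Rev. Lett.} 77, 1996.

\bibitem{Sankowski} P.~Sankowski. NC algorithms for weighted planar perfect matching and related problems. In \emph{Proc. ICALP}, 2018.

\bibitem{Vazirani} V.~V. Vazirani. NC algorithms for computing the number of perfect matchings in $K_{3,3}$-free graphs and related problems. \emph{Inform. and Comput.} 80, 1989.

\bibitem{YWB} V.~Yanovski, I.~A. Wagner and A.~M. Bruckstein. A distributed ant algorithm for efficiently patrolling a network. \emph{Algorithmica} 37, 2003.

\bibitem{Yuen} C.~H. Yuen. Geometric bijections between spanning trees and break divisors. \emph{J. Combin. Theory Ser. A} 152, 2017.

\end{thebibliography}

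\end{document}
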